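\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Stable surface bound states in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a semi-infinite lattice with a single surface bound state in the continuum, and prove that this state is stable against random errors in the site energies. The potential is a chirped, notched grating that decays as $n^{-1/2}$. Errors of size $\delta/\sqrt n$ at all sites destroy the state with probability $O(\delta^p)$, where $p$ can be prescribed at will. Kerr nonlinearity tunes its eigenvalue over a nowhere dense set that can fill all but an arbitrarily small part of the band. The decay rate is optimal: if the potential and the errors decay faster, embedded states survive with probability zero.
\end{abstract}

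\maketitle

A wave can stay trapped at an energy at which other waves escape to infinity. The first such bound state in the continuum, found by von Neumann and Wigner in 1929, is held by reflection from a slowly decaying oscillatory potential~\cite{wigner,hsu}. Molina, Miroshnichenko and Kivshar~\cite{mmk} carried this idea to the edge of a lattice whose site energies decay as $n^{-1/2}$. From computations on finite lattices they concluded that the surface mode withstands disorder and can be tuned by nonlinearity. Related surface states were then observed in waveguide arrays~\cite{exp}, and the construction was extended to bulk and nonlinear modes~\cite{ext}.

The existence problem is now well understood, and the weakest potential that embeds one prescribed eigenvalue is known exactly~\cite{liu}. Much less is known about stability without the help of a symmetry~\cite{yuan}. We show below that, on the semi-infinite lattice, the mode of Ref.~\cite{mmk} is almost surely destroyed by summable random errors and cannot be tuned continuously. Some slowly decaying potentials, random~\cite{kls} or deterministic~\cite{rem97}, do keep eigenvalues in the band for almost every boundary condition. However, these eigenvalues are dense and the continuum is lost. Closest to our aim are the abstract rank-one families of del Rio and Simon~\cite{drs}, which have point spectrum inside absolutely continuous spectrum for a set of couplings of positive measure, and Remling's sparse potentials with embedded singular continuous spectrum~\cite{rem99}. We know of no decaying potential for which a single embedded eigenvalue has been proved stable.

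In this Letter, we construct such a potential. First, we prove that its surface mode survives errors at all sites with a probability that tends to one as fast as any chosen power. Second, we show that $n^{-1/2}$ is the exact threshold for this behavior. Third, we determine all the energies in the band to which the mode can be tuned by Kerr nonlinearity.

We use the coupled-mode equations of Ref.~\cite{mmk} with unit coupling,
\be
(HC)_n\equiv C_{n+1}+C_{n-1}+\epsilon_nC_n=\lambda C_n,\quad n\ge1,
\label{lin}
\ee
where $C_0=0$. Errors are real numbers $W_n$ added to $\epsilon_n$. The nonlinear problem is
\be
(HC)_n+\gamma|C_n|^2C_n=\lambda C_n,\qquad\gamma=\pm1,
\label{kerr}
\ee
with effective nonlinearity $\chi=\gamma\sum_n|C_n|^2$. Unmarked norms are $\ell^2$ or operator norms, and $|X|$ is the Lebesgue measure of a set $X$.

Choose a closed interval $J\subset(0,2)$, an interior point $\lambda_0$ of $J$, and an integer $p\ge1$. (Negative $\lambda_0$ is reached by $C_n\to(-1)^nC_n$.) Put
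\be
q=10p+11,\quad r=9q+2,\quad b=5q+3r,
\ee
and take any $A>0$ with $A^2\ge200\,b\,|J|$. Thus $A$ may be arbitrarily small if $J$ is short. We construct a real potential with $\limsup\sqrt n\,|\epsilon_n|\le A$, and a compact, nowhere dense set $S\subset J$ with $\lambda_0\in S$ and $|J\setminus S|$ as small as desired. With $\Sigma=S\cup(-S)$, our results are as follows.

(a) $H$ has the eigenvalue $\lambda_0$. Its eigenvector $u^0$, normalized by $u^0_1=1$, is $O(n^{-r})$ and has more than half of its power on the edge site. For every $W\in\ell^1$, the absolutely continuous spectrum of $H+W$ is the whole band $[-2,2]$. There is a $\delta_0>0$ such that, if $|W_n|\le\delta_0n^{-r}$, then $H+W$ has at most one eigenvalue and no singular continuous spectrum in $(-2,2)$.

(b) Let $W$ be random with $|W_n|\le\delta/\sqrt n$. Suppose that, given the other errors, $W_1$ has a density bounded by $D/\delta$. For all small $\delta$, with probability at least
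\be
1-12\cdot10^{p+1}D\,\delta^p,
\label{prob}
\ee
$H+W$ has an eigenvalue within $4\delta$ of $\lambda_0$, with an eigenvector within $\delta$ of $u^0$.

(c) Conversely, for any real potential, let $\Sigma_*$ be the set of $\lambda\in(-2,2)$ at which Eq.~(\ref{lin}) has a nonzero $\ell^2$ solution when $C_0$ is left free. Then
\be
\frac1{2\pi}\int_{\Sigma_*}\sqrt{4-\lambda^2}\,d\lambda\le\frac12\limsup_{n\to\infty}n\epsilon_n^2 .
\label{range}
\ee
If $\epsilon_n$ and $W_n$ are $o(n^{-1/2})$ and $W_1$ has a conditional density, then almost surely $H+W$ has no eigenvalue in $(-2,2)$.

(d) For our potential, Eq.~(\ref{kerr}) has a nonzero $\ell^2$ surface mode at every $\lambda\in\Sigma\setminus\{\lambda_0\}$, and none at any $\lambda\in(-2,2)\setminus\Sigma$. Along this family $\chi(\lambda)$ is increasing and bi-Lipschitz, with $\chi(\lambda_0)=0$. The values of $\chi$ in $[-x,x]$ that are not attained have measure $O(x^{p+1})$ as $x\to0$.

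The idea is to replace the single grating of Ref.~\cite{mmk} by a sequence of chirped ones, each of which reflects a whole interval of energies. The cavities between them would trap further states. We therefore cut notches in the later gratings at the cavity resonances. The unwanted states leak through the notches and form the continuum. Removing resonant energies scale by scale is borrowed from localization theory~\cite{msa}, and Cantor sets of positive measure are used for embedding in Refs.~\cite{drs,rem99}.

Fix a closed interval $J'=[\alpha,\alpha+|J'|]\subset(0,2)$ that contains $J$ in its interior, with $|J'|\le2|J|$. Let $N_0$ be a large integer, $N_j=N_{j-1}^3$, and $\Delta_j=\ln(N_j/N_{j-1})$. Stage $j\ge1$ consists of the sites $N_{j-1}<n\le N_j$. In each stage the local Bragg energy sweeps once across $J'$,
\be
\beta_n=2\cos\kappa_n=\alpha+\frac{|J'|}{\Delta_j}\ln\frac n{N_{j-1}},
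\ee
with $0<\kappa_n<\pi/2$. The site energies in stage $j$ are
\be
\epsilon_n=\eta_n\frac A{\sqrt n}\cos\phi_n+s_j,\qquad\phi_{n+1}=\phi_n+2\kappa_n,
\label{pot}
\ee
with $\phi_{N_0+1}=0$. For $3\le n\le N_0$ we put $\epsilon_n=s_0$. The shifts $s_j\in[0,N_j^{-2}]$ and the two values $\epsilon_1,\epsilon_2$ are chosen below.

The switches $\eta_n\in\{0,1\}$ are defined recursively, starting from $S_{-1}=S_0=J$. In stage $j$, we set $\eta_n=1$ exactly when $\beta_n$ lies within $AN_{j-1}^{-1/2}$ of $S_{j-2}$. Let $H_j$ be the restriction of $H$ to the sites $3\le n\le N_j$. We obtain $S_j$ from $S_{j-1}$ by deleting the open interval of radius $N_j^{-q}$ about $|\mu|$, for each eigenvalue $\mu$ of $H_j$. Finally, $S=\bigcap_jS_j$.

This definition has three consequences. First, $|J\setminus S|\le4N_1^{1-q}$. Second, $S_j$ has at most $2N_j$ components, so $\eta_n$ switches at most $4N_{j-1}^{1/3}$ times in stage $j$. Third, $S$ is nowhere dense. Indeed, $H_j$ converges strongly to the restriction $H_\infty$ of $H$ to $n\ge3$, whose spectrum contains $[-2,2]$ because $\epsilon_n\to0$. Every point of $J$ is thus a limit of deleted eigenvalues.

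The shifts keep $\lambda_0$ away from the resonances. We choose them so that
\be
\|(H_j-\lambda)^{-1}\|\le N_j^{10}\quad\text{for }\lambda=\pm\lambda_0 .
\label{protect}
\ee
Suppose that this holds for $j-1$. The Schur complement of $H_{j-1}-\lambda$ in $H_j-\lambda$ is a fixed symmetric matrix plus $s_j$ times the identity. For the two values of $\lambda$ together, the shifts for which it has an eigenvalue of modulus below $N_j^{-3}/8$ have measure at most $N_j^{-2}/2$. For any other shift, block inversion gives
\[
\|(H_j-\lambda)^{-1}\|\le N_j^{10/3}+8N_j^3(1+N_j^{20/3})\le N_j^{10}.
\]
The same counting, applied to $H_0-\lambda$ itself, starts the induction. Since $q>10$, we have $\lambda_0\in S$.

We now show that every stage reflects every $\lambda\in\Sigma$, even in the presence of errors with
\be
|W_n|\le A/(100\sqrt n),\qquad n\ge2 .
\label{Wbound}
\ee
Precisely, if $N_0$ is large, stage $j$ contains sites $m-1$ and $m$ at which every real solution of $(H+W)u=\lambda u$ on that stage obeys
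\be
|u_{m-1}|+|u_m|\le N_j^{-b}\|u\|,
\label{mirror}
\ee
where the norm is taken over the stage.

To prove this, write $\lambda=2\cos k$ and use the Pr\"ufer variable~\cite{kls} $y_n=e^{ik}u_n-u_{n-1}$. Then $|y_n|^2$ is comparable to $u_n^2+u_{n-1}^2$, and with $v_n=\epsilon_n+W_n$,
\be
y_{n+1}=e^{ik}\Big[y_n+\frac{iv_n}{2\sin k}(y_n-\bar y_n)\Big].
\label{prufer}
\ee
We may assume $\lambda>0$, since $u_n\to(-1)^nu_n$ reverses $\lambda$, $s_j$ and $W$ and shifts $\phi_n$ by $\pi$. Let $m$ be the site of the stage at which $\beta_m$ is closest to $\lambda$, and put
\[
a=A/\sqrt m,\qquad L=am\Delta_j/(5|J'|).
\]
Below, $o(1)$ refers to $N_0\to\infty$ and is uniform in $j$, $\lambda$ and $W$. We have $L=o(m)$, and the zone $|n-m|\le L$ lies inside the stage because $J$ is interior to $J'$. In this zone $|\beta_n-\lambda|\le(1+o(1))a/5$, so $\eta_n=1$ there.

Set $x_n=e^{-i\phi_n/2}y_n$ and $Q_n=-\mathrm{Im}\,x_n^2$. In the zone, Eq.~(\ref{prufer}) gives
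\begin{align*}
Q_{n+1}-Q_n={}&\frac{v_n}{\sin k}\big(|x_n|^2\cos\phi_n-\mathrm{Re}\,x_n^2\big)\\
&-2(k-\kappa_n)\,\mathrm{Re}\,x_n^2+O(a^2)|x_n|^2 .
\end{align*}
We sum this over $\ell$ consecutive sites. Along them $x_n$ changes by a relative amount $O(\ell a)$. The sums of $\cos\phi_n$ and $\cos2\phi_n$ are $O(1)+O(\ell^2a)$, because $k$ stays in a compact part of $(0,\pi/2)$.

Per site, and in units of $(1+o(1))a|x_n|^2/\sin k$, the mean of $\cos^2\phi_n$ contributes $1/2$. The detuning $k-\kappa_n$ costs at most $1/5$, and the errors cost at most $1/50$. Since $1/2-1/5-1/50>1/4$, we can fix a large $\ell$ and then a large $N_0$ so that
\be
Q_{n+\ell}-Q_n\ge(\ell a/4)|x_n|^2
\label{convex}
\ee
whenever $n$ and $n+\ell$ are in the zone.

Let $Z_t=\sum_{|i|\le t}|x_{m+i\ell}|^2$. Summing Eq.~(\ref{convex}) and using $|Q_n|\le|x_n|^2$, we find for $t+1\le L/\ell$ that
\[
\frac{\ell a}4Z_t\le Q_{m+(t+1)\ell}-Q_{m-(t+1)\ell}\le Z_{t+1}-Z_t .
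\]
Hence $|x_m|^2=Z_0\le O(1)\,e^{-(1-o(1))aL/4}\|u\|^2$. Our choice of $A$ gives $aL/4\ge(10b/3)\ln N_j$, and Eq.~(\ref{mirror}) follows. From now on $N_0$ is fixed.

Next we build the decaying solutions. Call a pair $(\lambda,W)$ \emph{admissible} if $\lambda\in\Sigma$, Eq.~(\ref{Wbound}) holds, and
\be
G_j=(H_j+W-\lambda)^{-1}\ \text{ obeys }\ \|G_j\|\le2N_j^q
\label{adm}
\ee
for all $j\ge1$. Vectors on finite blocks are extended by zero, and $e_n$ is the unit vector at site $n$. The letter $c$ denotes constants that are independent of $j$, of the admissible pair, and of $\epsilon_1,\epsilon_2$.

Take $3\le n\le N_{j-1}$ and $f=G_je_n$. This vector solves the homogeneous equation on stage $j$, so Eq.~(\ref{mirror}) applies. Let $\tilde f$ be its restriction to the sites from $m$ onward. Then
\[
(H_j+W-\lambda)\tilde f=f_me_{m-1}-f_{m-1}e_m,
\]
and so $|f_{N_j}|\le\|\tilde f\|\le4N_j^{2q-b}$. Moreover, $G_{j+1}e_n-f=-f_{N_j}G_{j+1}e_{N_j+1}$, which has norm at most $8N_j^{5q-b}=8N_{j+1}^{-r}$. Summing over stages gives
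\be
\|G_le_n-G_je_n\|\le16N_{j+1}^{-r}\qquad(l\ge j).
\label{cauchy}
\ee

The smallest $j\ge1$ with $n\le N_{j-1}$ has $N_j\le\max(N_1,n^9)$. Also, $G_je_3$ vanishes on stage $j+1$. Equations (\ref{adm}) and (\ref{cauchy}) therefore give, for all $l\ge1$ and $n\ge3$,
\be
\|G_le_n\|\le c\,n^{9q},\qquad|(G_le_3)_n|\le c\,n^{-r}.
\label{columns}
\ee
The limit $g=\lim_lG_le_3$ exists and solves $(H_\infty+W-\lambda)g=e_3$. For two admissible pairs, put
\[
d=|\lambda-\lambda'|+\sup_{n\ge2}|W_n-W'_n| .
\]
The identity $G_l-G'_l=G_l(\lambda-\lambda'-W+W')G'_l$ and Eq.~(\ref{columns}) yield
\be
\|g-g'\|\le c\,d\sum_nn^{9q-r}\le c\,d .
\label{lipg}
\ee

For $W=0$ and $\lambda\in\Sigma$, we have $\|G_j\|\le N_j^q$ by construction, so $(\lambda,0)$ is admissible. If $|W_n|\le\delta_0n^{-r}$ with $\delta_0$ small, Eq.~(\ref{columns}) shows that these unperturbed inverses obey $\|G_jW\|\le c\,\delta_0\sum n^{-2}\le1/2$. By the Neumann series, $(\lambda,W)$ is then admissible for \emph{every} $\lambda\in\Sigma$.

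We can now attach the surface. Let $\epsilon_2=B$ be large, put $\Gamma=\lambda-B-W_2+g_3$, and define $u=u(\lambda,W)$ by
\be
u_1=1,\quad u_2=1/\Gamma,\quad u_n=-g_n/\Gamma\quad(n\ge3).
\ee
This vector solves $(H+W)u=\lambda u$ at all sites $n\ge2$. By Eqs.~(\ref{columns}) and (\ref{lipg}), with $\theta=c/B$,
\be
|u_n|\le\theta n^{-r}\quad(n\ge2),\qquad\|u-u'\|\le\theta d .
\label{lipu}
\ee
We fix $B$ so large that $\theta\le1/5$ and that the smallness conditions on $\theta$ below are met. Any other $\ell^2$ solution is proportional to $u$, since their Wronskian vanishes. Thus, for an admissible pair, $\lambda$ is an eigenvalue exactly when the edge equation holds,
\be
\epsilon_1+W_1=F(\lambda,W)\equiv\lambda-u_2(\lambda,W).
\label{edge}
\ee
The choice $\epsilon_1=F(\lambda_0,0)$ completes the potential and gives the mode $u^0=u(\lambda_0,0)$.

It remains to show that the notches create a continuum. Let $W\in\ell^1$ and $\lambda=2\cos k\in(-2,2)\setminus\Sigma$. We claim that $\ln|y_n|$ is bounded for every nonzero real solution. In this argument constants may depend on $\lambda$ and $W$, and $\rho_n$ denotes various summable sequences.

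The compact sets $S_j$ decrease to $S$. Hence, for large $n$, $\beta_n$ stays a fixed distance from $|\lambda|$ wherever $\eta_n=1$. At these sites the numbers
\be
e^{2i(l\kappa_n+hk)}-1,\qquad l=\pm1,\quad h=0,\pm1,
\label{denom}
\ee
are bounded away from zero. By Eq.~(\ref{prufer}), the column vector $X_n$ with entries $e^{-ikn}y_n$ and $e^{ikn}\bar y_n$ obeys $X_{n+1}=[1+M_n+O(\rho_n)]X_n$, where
\[
M_n=\frac{i\eta_nA\cos\phi_n}{2\sqrt n\,\sin k}
\begin{pmatrix}1&-e^{-2ikn}\\ e^{2ikn}&-1\end{pmatrix},\qquad M_n^2=0 .
\]

We remove $M_n$ by a transformation of Harris--Lutz type~\cite{lutz}. Define $T_n$ by dividing each harmonic $e^{i(l\phi_n+2hkn)}$ of $M_n$ by the corresponding number (\ref{denom}), with $T_n=0$ where $\eta_n=0$. Then $T_n=O(n^{-1/2})$. By our count of the switches, the coefficients of these harmonics have total variation $O(N_{j-1}^{1/3-1/2})$ over stage $j$. This is summable in $j$, so $T_{n+1}-T_n=M_n+O(\rho_n)$. Put $X_n=e^{T_n}Y_n$. Cubic terms are $O(n^{-3/2})$, and therefore
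\[
Y_{n+1}=\big[1+\tfrac12[M_n,T_n]+O(\rho_n)\big]Y_n .
\]

The matrices $M_n$, $T_n$ and their commutator are traceless, with imaginary diagonal and mutually conjugate off-diagonal entries. Thus $Y_n$ has entries $z_n,\bar z_n$, and
\begin{gather*}
z_{n+1}=(1+i\omega_n)z_n+w_n\bar z_n+O(\rho_n)|z_n|,\\
w_n=\frac{\eta_n}n\sum_{l=0,\pm2}c_l(\kappa_n)\,e^{i(l\phi_n-2kn)} .
\end{gather*}
Here $\omega_n=O(1/n)$ is real and the functions $c_l$ can be taken smooth. With $\zeta_n=\bar z_n/z_n$, we obtain
\begin{gather*}
\ln|z_{n+1}/z_n|=\mathrm{Re}(w_n\zeta_n)+O(\rho_n),\\
\zeta_{n+1}-\zeta_n=O(1/n+\rho_n).
\end{gather*}

We bound the partial sums of $w_n\zeta_n$ within stage $j$, one harmonic at a time. Let $\xi_n=2l\kappa_n-2k$ and $\tau=N_{j-1}^{-1/8}$. At the sites where $|e^{i\xi_n}-1|<\tau$, $\ln n$ lies in $O(1)$ intervals of length $O(\tau\Delta_j)$. These sites contribute $O(\tau\Delta_j)$.

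The other sites form $O(1)$ runs, on which we sum by parts. The result is controlled by the maximum and the total variation of
\[
\frac{\eta_nc_l(\kappa_n)\zeta_n}{n(e^{i\xi_n}-1)},
\]
and both are $O(\tau^{-2}N_{j-1}^{1/3-1})=O(N_{j-1}^{-5/12})$. The two contributions are summable in $j$, which proves the claim.

We now apply subordinacy theory~\cite{sub}. A solution is subordinate if its norm on $[1,N]$ becomes negligible, as $N\to\infty$, against that of any independent solution. The energies with no subordinate solution form an essential support of the absolutely continuous spectrum. The singular spectral measure is carried by the energies at which the solution with $C_0=0$ is subordinate.

By the claim, no solution is subordinate on $(-2,2)\setminus\Sigma$, which is open and dense in the band. The essential spectrum is $[-2,2]$, so the absolutely continuous spectrum is $[-2,2]$ as well. If $|W_n|\le\delta_0n^{-r}$, the subordinate solution at every $\lambda\in\Sigma$ is the $\ell^2$ vector $u(\lambda,W)$. The singular spectrum in $(-2,2)$ then consists of eigenvalues. There is at most one, because by Eq.~(\ref{lipu}) no two of these vectors are orthogonal. This proves (a).

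We turn to structural stability. Fix the errors $W_n$ for $n\ge2$, with $|W_n|\le\delta/\sqrt n$. Take $\delta\le A/100$ so small that $I=[\lambda_0-4\delta,\lambda_0+4\delta]\subset J$. Let $S_W$ be the compact set of $\lambda\in S\cap I$ at distance at least $N_j^{-q}/2$ from the spectrum of $H_j+W$ for every $j\ge1$. For these $\lambda$, the pair $(\lambda,W)$ is admissible.

The errors move each eigenvalue of $H_j$ by at most $\delta$. By Eq.~(\ref{protect}), a stage with $N_j^{-10}\ge10\delta$ therefore removes nothing from $I$, either in forming $S$ or in forming $S_W$. Any other stage removes measure at most $3N_j^{1-q}=3(N_j^{-10})^{p+1}$. Summing over these stages,
\be
|I\setminus S_W|\le6(10\delta)^{p+1}.
\label{gaps}
\ee

For small $\delta$ this is less than $\delta$, so $S_W$ has points within $\delta$ of both ends of $I$. By Eq.~(\ref{lipu}), $F(\lambda,W)-\epsilon_1$ differs from $\lambda-\lambda_0$ by at most $\delta$ on $S_W$, and has Lipschitz constant less than $2$. Interpolate it linearly across the gaps of $S_W$. The resulting continuous function takes every value in $[-\delta,\delta]$, and the images of the gaps have measure at most $12(10\delta)^{p+1}$.

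For every other value of $W_1\in[-\delta,\delta]$, Eq.~(\ref{edge}) has a solution $\lambda\in S_W$, and $\|u-u^0\|\le5\theta\delta\le\delta$. Multiplying the exceptional measure by $D/\delta$ gives Eq.~(\ref{prob}) and proves (b).

Result (b) covers small independent relative errors in all the $\epsilon_n$, the first type of disorder tested in Ref.~\cite{mmk}. If the errors are summable, the surviving eigenvalue is embedded in absolutely continuous spectrum, by (a). Otherwise we assert only that it lies inside the essential spectrum.

No decaying potential can make the failure probability zero. For a dense set of values of $W_1$ there is no eigenvalue in the essential spectrum~\cite{gordon}. The values of $W_1$ that give an eigenvalue in $J$ with at least half of the power on the edge form a closed set, by weak compactness. Its complement is therefore open and dense, and has positive measure in every interval.

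To prove (c), we use the trace-formula method of Deift and Killip~\cite{dk}. Let $R_n=|y_n|$ for the solution with $u_0=0$, $u_1=1$, and let $f_0=\sqrt{4-\lambda^2}/2\pi$. For a finitely supported potential, with spectral density $f$ at the edge site, the Killip--Simon sum rule~\cite{ks} gives
\[
\int_{-2}^2f_0\ln(f_0/f)\,d\lambda\le\frac12\sum_m\epsilon_m^2 .
\]
If we cut off the potential from site $n$ onward, then $f=f_0/R_n^2$, and $\int f\,d\lambda\le1$. The negative part of $\ln R_n^2$ is at most $R_n^{-2}$. Its positive part therefore obeys
\be
\int_{-2}^2f_0\ln_+R_n^2\,d\lambda\le1+\frac12\sum_{m<n}\epsilon_m^2 .
\label{sumrule}
\ee

Suppose that $\lambda\in\Sigma_*$ is not one of the countably many eigenvalues of $H$. The Wronskian of $u$ with the $\ell^2$ solution is a nonzero constant, so $\sum R_n^{-2}<\infty$. By the inequality of arithmetic and geometric means, the average of $\ln R_n^2$ over $N<n\le2N$ is at least $\ln N$ for large $N$. We average Eq.~(\ref{sumrule}) over these $n$, divide by $\ln N$, and apply Fatou's lemma. This gives Eq.~(\ref{range}).

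If $\epsilon_n+W_n=o(n^{-1/2})$, the set $\Sigma_*$ of the perturbed lattice has measure zero, and it does not depend on $W_1$. The spectral measures $\mu_{W_1}$ at the edge site satisfy the averaging formula $\int\mu_{W_1}(X)\,dW_1=|X|$~\cite{sw}. An eigenvalue in the band would give $\mu_{W_1}(\Sigma_*)>0$, so it occurs only for a null set of $W_1$. This proves (c).

The rate $n^{-1/2}$ is not sufficient by itself. The potential of Ref.~\cite{mmk} comes from the mode $f_n\sin nk$ with
\[
f_{n+1}/f_n=1-n^{-1/2}\sin^2(nk)\sin^2((n+1)k).
\]
Substitution into Eq.~(\ref{lin}) shows that it equals $n^{-1/2}P_1(nk)+n^{-1}P_2(nk)+O(n^{-3/2})$, with trigonometric polynomials $P_1,P_2$. For such a potential plus any $\ell^1$ sequence, Lukic~\cite{lukic} proved that all eigenvalues in $(-2,2)$ lie in a finite set that depends only on the frequencies.

Each energy in this set is an eigenvalue for at most one value of $W_1$. Summable errors with a conditional density for $W_1$ therefore destroy the mode almost surely. The Kerr term of an $\ell^2$ mode is also summable, so nonlinear modes in the band are confined to the same finite set. These conclusions and (c) hold for all values of $\epsilon_1$ and $\epsilon_2$. The stability in (b) thus comes from the gratings, and the barrier $B$ could not produce it alone.

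Finally, we prove the tunability (d). Fix $\lambda\in\Sigma$. The sequences $(W_n)_{n\ge2}$ with $|W_n|\le\delta_0n^{-r}$ form a complete metric space in the supremum norm, and each gives an admissible pair. On this space define
\be
\Phi_\lambda(W)_n=[F(\lambda,W)-\epsilon_1]\,u_n(\lambda,W)^2 .
\ee
Since $|F-\epsilon_1|\le5$, Eq.~(\ref{lipu}) gives
\begin{gather*}
|\Phi_\lambda(W)_n|\le5\theta^2n^{-2r},\\
\|\Phi_\lambda(W)-\Phi_{\lambda'}(W')\|_\infty\le12\theta^2d .
\end{gather*}
For small $\theta$, $\Phi_\lambda$ is a contraction of the space into itself. Its fixed point $W(\lambda)$ satisfies $W(\lambda_0)=0$ and $\|W(\lambda)-W(\lambda')\|_\infty\le|\lambda-\lambda'|$.

Put $t(\lambda)=F(\lambda,W(\lambda))-\epsilon_1$. Then $t(\lambda_0)=0$ and $t(\lambda)-t(\lambda')=(\lambda-\lambda')(1+O(\theta))$. For $\lambda\ne\lambda_0$, set
\be
C=|t|^{1/2}u(\lambda,W(\lambda)),\qquad\gamma=\mathrm{sign}\,t .
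\ee
We have $\gamma C_n^2=W_n(\lambda)$ for $n\ge2$, and $\gamma C_1^2=t$ is the value of $W_1$ required by Eq.~(\ref{edge}). Hence $C$ solves Eq.~(\ref{kerr}).

By Eq.~(\ref{lipu}), $\|u\|^2=1+O(\theta^2)$, with Lipschitz constant $O(\theta^2)$ in $\lambda$. Therefore $\chi=t\|u\|^2$ obeys
\be
\chi(\lambda)-\chi(\lambda')=(\lambda-\lambda')(1+O(\theta)).
\ee
Equation (\ref{gaps}) with $W=0$, and interpolation across the gaps as before, show that the missing values of $\chi$ in $[-x,x]$ have measure $O(x^{p+1})$.

Conversely, any $\ell^2$ solution of Eq.~(\ref{kerr}) solves the linear problem with $W_n=\gamma|C_n|^2\in\ell^1$. For such $W$, we showed that no nonzero solution decays when $\lambda\in(-2,2)\setminus\Sigma$. This proves (d).

For short $J$, the choice $A^2=200\,b\,|J|$ gives a tuning range of order $A^2$, which matches Eq.~(\ref{range}) up to a constant factor. If instead $J$ nearly fills $(0,2)$, then $\Sigma$ misses an arbitrarily small part of the band. Cantor families of nonlinear modes were known in Anderson-localized lattices~\cite{af}. Here they coexist with absolutely continuous spectrum that is dense in the band.

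As in Ref.~\cite{mmk}, separation of variables carries the linear results to the square lattice. With site energies $\epsilon_n+\epsilon_m$ on a quadrant, $u^0_nu^0_m$ is a corner mode whose eigenvalue $2\lambda_0$ lies in the absolutely continuous spectrum $[-4,4]$. Under separable errors $W_n+W'_m$, with each term as in (b), the bound on the failure probability doubles.

In summary, we have constructed a lattice with a single surface bound state in the continuum that survives random errors with probability $1-O(\delta^p)$ and can be tuned by nonlinearity over almost any fraction of the band. We have also shown that the decay $n^{-1/2}$ cannot be improved, and that the failure probability cannot be made zero. In exchange for stability, the mode is only shown to decay as a high power, and the extended states near $\lambda_0$ occupy very narrow energy windows. The scales $N_0$ and $B$ in the proof are large and have not been optimized. Designs of practical size and the dynamical stability of the nonlinear modes remain open problems.

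\end{document}
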